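\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\QZ}{QZ}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:structure}}

\title[The Structure of Locally Semiprimitive Groups]{The Structure of Locally Semiprimitive Groups:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Tornier's extension of the Burger--Mozes structure theorem to closed, non-discrete, locally semiprimitive groups of graph automorphisms. For trees, the decomposition into topologically simple direct factors comes from an elementary lemma on words and no longer requires local primitivity. As an application, we recover Tornier's restrictions on quasi-central tree automorphisms, and see that they are sharp by passing to universal covers.
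\end{abstract}

\maketitle

\section*{Introduction}

Up to a compact kernel, compactly generated, totally disconnected, locally compact groups are automorphism groups of connected, locally finite graphs. It is therefore natural to ask what the finite permutation groups induced around the vertices reveal about normal subgroups. For quasiprimitive local actions, Burger--Mozes \cite{BM00} answer this question in terms of two subgroups of the given group $H$: the intersection $H^{(\infty)}$ of its closed cocompact normal subgroups, and the quasi-center $\QZ(H)$. Tornier \cite[Theorem 2.14]{Tor23} extends their theorem to semiprimitive local actions. We prove his result in the following stronger form.

\begin{maintheorem}
Let $H$ be a closed, non-discrete, locally semiprimitive group of automorphisms of a connected, locally finite graph $\Gamma$.
\begin{enumerate}[(i)]
\item $H^{(\infty)}$ is the smallest closed cocompact normal subgroup of $H$.
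\item $\QZ(H)$ is the largest discrete normal subgroup of $H$. It is not cocompact.
\item $\QZ(H^{(\infty)})=\QZ(H)\cap H^{(\infty)}$. The minimal non-trivial closed normal subgroups of $H^{(\infty)}/\QZ(H^{(\infty)})$ form a single, finite, non-empty $H$-conjugacy class and are topologically simple.
\item If $\Gamma$ is a tree then $H^{(\infty)}/\QZ(H^{(\infty)})$ is their direct product.
\end{enumerate}
\end{maintheorem}

In \cite{Tor23}, part (iii) rests on a study of the subgroups generated by arbitrary sets of minimal normal subgroups, a separability and Baire category argument, and a separate analysis of the quasi-centers of the factors. Part (iv) is stated there for locally primitive groups only, and is quoted from \cite[Theorem 1.7.1, Corollary 1.7.2]{BM00}. A second route combines Caprace--Le Boudec \cite[Proposition 6.7]{CB19} with the description of just-non-compact groups by Caprace--Monod \cite[Theorem E]{CM11}. It leads to simple subgroups whose product is dense, but does not show that this product is closed. Hence it does not give (iv).

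Our proof of all four parts quotes none of these results. It is simpler in two places. For (iii), we follow the conjugates of a single minimal normal subgroup, and their finiteness comes from the continuity of one commutator. For (iv), we observe in Lemma \ref{lem:closed} that an equivariant family of compact groups, fixing the respective neighbours of a vertex in a tree, generates a closed group. This yields a closed cocompact normal subgroup of $H$ inside the product of the factors, and (iv) follows from the definition of $H^{(\infty)}$. Nothing about primitive permutation groups is needed. We know of no earlier proof of (iv) without local primitivity.

The arguments for (i) and (ii) are not new. They condense those of \cite[Sections 1.2--1.4]{BM00}, as adapted in \cite{Tor23} and \cite{CB19}, and Lemma \ref{lem:filter} is a version of \cite[Proposition 2.5]{CM11}. The use of commuting minimal normal subgroups is also common to \cite{BM00} and \cite[Proposition 2.6]{CM11}. Lemma \ref{lem:closed} combines the normal form argument for amalgams \cite{Ser03} with the collection process from the proof of Dietzmann's lemma \cite[14.5.7]{Rob96}. We cite \cite{BM00} as reported in \cite{Tor23}, and do not claim that this lemma has no precursor in \cite[Section 1.7]{BM00}.

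In Section \ref{sec:applications}, the same lemmas give Tornier's restrictions on the types of quasi-central automorphisms of a regular tree. He proves that these are sharp, and that the structure theorem fails for locally transitive groups, by five inductive constructions with generalized universal groups. We obtain all of these statements by lifting explicit actions on graphs to universal covers.

\section{Preliminaries}

This section fixes terminology and notation.

\subsection{Permutation Groups}
A permutation group is \emph{semiregular} if its point stabilizers are trivial. A transitive permutation group is \emph{quasiprimitive} if each of its intransitive normal subgroups is trivial, and \emph{semiprimitive} if each of them is semiregular.

\subsection{Graph Theory}
Throughout, $\Gamma=(V,E)$ is a connected, locally finite graph in the sense of Serre \cite{Ser03}, with $E\neq\emptyset$. Edges are oriented, and loops and multiple edges are allowed. We write $E(x)$ for the set of edges with origin $x$ and call their termini the \emph{neighbours} of $x$. The sets of vertices at distance at most $n$ and exactly $n$ from $x$ are $B(x,n)$ and $S(x,n)$. The $d$-regular tree is $T_d$.

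In the topology of pointwise convergence on $V\cup E$, vertex and edge stabilizers in $\Aut(\Gamma)$ are compact and open. Thus, for any $x\in V$, a subgroup $G\le\Aut(\Gamma)$ is closed if and only if $G_x$ is compact, and discrete if and only if $G_x$ is finite. In particular, a group that acts freely on $E$ is discrete.

We call $G$ \emph{cofinite} if it has finitely many orbits on $V$. A closed subgroup of a closed cofinite group is cocompact in it if and only if it is cofinite. The group $G$ is \emph{locally} transitive, semiprimitive or quasiprimitive if, for all $x\in V$, the permutation group induced by $G_x$ on $E(x)$ has the respective property.

\subsection{Burger--Mozes Theory}\label{sec:bm}
For a topological group $G$, the \emph{quasi-center} $\QZ(G)$ is the group of elements with open centralizer, and $G^{(\infty)}$ is the intersection of the closed cocompact normal subgroups. Both are invariant under all automorphisms of the topological group $G$.

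Let $a\in\Aut(\Gamma)$ and $B\le\Aut(\Gamma)$. If all commutators $[a,b]$ $(b\in B)$ lie in one discrete group then $a$ centralizes an open subgroup of $B$, because $b\mapsto[a,b]$ is continuous. In particular, every discrete normal subgroup of $B$ lies in $\QZ(B)$.

\section{Structure Theory}

We prove parts (i) and (ii) of the theorem in Section \ref{sec:normal}, part (iii) in Section \ref{sec:subquotient} and part (iv) in Section \ref{sec:trees}.

\subsection{General Facts}

\begin{lemma}\label{lem:connected}
Let $G\le\Aut(\Gamma)$ and $x\in V$.
\begin{enumerate}[(i)]
\item If a non-trivial $g\in G$ fixes an edge then, for some $y\in V$, it fixes one edge of $E(y)$ and moves another.
\item If $G_v$ is transitive on $E(v)$ for every neighbour $v$ of $x$ then $V=G\cdot B(x,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails then, together with any edge, $g$ fixes all edges at both of its endpoints. So $g$ is trivial by connectedness. For (ii), the neighbours of $x$ lie in $B(x,1)$, and those of a neighbour $v$ of $x$ lie in $G_vx$. Hence $G\cdot B(x,1)$ is closed under passing to neighbours.
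\end{proof}

\begin{lemma}\label{lem:centralizer}
Let $A,B\le\Aut(\Gamma)$ with $A$ cofinite. Then $A$ has a finitely generated cofinite subgroup. If every element of $A$ centralizes an open subgroup of $B$ then $B$ is discrete. In particular, the quasi-center of a non-discrete group is not cofinite.
\end{lemma}

\begin{proof}
Let $S\subseteq V$ be finite with $AS=V$. For each neighbour $v$ of a vertex in $S$, pick $a_v\in A$ with $v\in a_vS$. These finitely many elements generate a group $A_0$ such that $A_0S$ is closed under passing to neighbours, so $A_0S=V$. Under the second hypothesis, the elements of $B$ that commute with all $a_v$ and fix $\bigcup_{s\in S}E(s)$ pointwise form an open subgroup of $B$. It fixes $A_0\cdot\bigcup_{s\in S}E(s)=E$ pointwise and so is trivial.
\end{proof}

\begin{lemma}\label{lem:filter}
Let $G\le\Aut(\Gamma)$ be closed and cofinite. Let $\mathcal N$ be a non-empty set of closed normal subgroups of $G$ which is stable under pairwise intersection. If no member of $\mathcal N$ acts freely on $E$ then neither does $\bigcap\mathcal N$.
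\end{lemma}

\begin{proof}
Let $S\subseteq V$ be finite with $GS=V$. The set $C$ of those $g\in G$ which, for some $s\in S$, fix one edge of $E(s)$ and move another is compact. By Lemma \ref{lem:connected}(i) and normality, every member of $\mathcal N$ meets $C$. By compactness, so does $\bigcap\mathcal N$.
\end{proof}

\subsection{Normal Subgroups}\label{sec:normal}

\begin{lemma}\label{lem:dichotomy}
Let $H\le\Aut(\Gamma)$ be locally transitive and $N\unlhd H$. If $N_y$ is transitive on $E(y)$ for some $y\in V$ then $N$ is cofinite. Such a vertex exists whenever $H$ is locally semiprimitive and $N$ does not act freely on $E$.
\end{lemma}

\begin{proof}
Let $x$ be a neighbour of $y$. Every neighbour $v$ of $x$ lies in $H_xy$, so $N_v$ is transitive on $E(v)$ and Lemma \ref{lem:connected}(ii) applies. For the second assertion, Lemma \ref{lem:connected}(i) provides $y\in V$ such that the group induced by $N_y$ on $E(y)$ is not semiregular. Being normal in a semiprimitive group, it is transitive.
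\end{proof}

Taking $N=H$, we see that locally transitive groups are cofinite.

\begin{proposition}\label{prop:normal}
Let $H\le\Aut(\Gamma)$ be non-discrete and locally semiprimitive.
\begin{enumerate}[(i)]
\item For every non-discrete $N\unlhd H$, including $H$ itself, $\QZ(N)$ is not cofinite, acts freely on $E$ and equals $\QZ(H)\cap N$.
\item Every $N\unlhd H$ which is not contained in $\QZ(H)$ is non-discrete and cofinite.
\item If $H$ is closed then $H^{(\infty)}$ is non-discrete and cocompact in $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), the group $\QZ(N)\unlhd H$ is not cofinite by Lemma \ref{lem:centralizer}, so it acts freely on $E$ by Lemma \ref{lem:dichotomy}. It is thus discrete and lies in $\QZ(H)$. The inclusion $\QZ(H)\cap N\le\QZ(N)$ is clear.

In (ii), the group $N$ is non-discrete by Section \ref{sec:bm}. Hence it does not act freely on $E$ and is cofinite by Lemma \ref{lem:dichotomy}.

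For (iii), let $\mathcal N$ be the set of closed normal subgroups of $H$ not contained in $\QZ(H)$. By (i) and (ii), these are non-discrete and are exactly the closed cocompact normal subgroups. Given $A,B\in\mathcal N$, Lemma \ref{lem:centralizer} and Section \ref{sec:bm} show that $[A,B]\le A\cap B$ is non-discrete, so $A\cap B\in\mathcal N$. By Lemma \ref{lem:filter}, the group $H^{(\infty)}=\bigcap\mathcal N$ does not act freely on $E$. Therefore it belongs to $\mathcal N$ by (i).
\end{proof}

\subsection{The Subquotient}\label{sec:subquotient}
For the rest of this section, $H\le\Aut(\Gamma)$ is closed, non-discrete and locally semiprimitive. Set
\[
L:=H^{(\infty)},\qquad Z:=\QZ(L)=\QZ(H)\cap L,\qquad G:=L/Z.
\]
The group $H$ acts continuously on $G$ by conjugation. We use three facts.
\begin{enumerate}[(a)]
\item A subgroup $Z\le N\unlhd L$ acts freely on $E$ if and only if $N=Z$. Indeed, $Z$ acts freely on $E$ and contains every discrete normal subgroup of $L$.
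\item The center of $G$ is trivial. Indeed, if $a\in L$ and $[a,L]\subseteq Z$ then $a\in\QZ(L)=Z$ by Section \ref{sec:bm}.
\item Every non-trivial $H$-invariant subgroup of $G$ is dense. Indeed, the preimage of its closure is closed, normal in $H$ and not contained in $\QZ(H)$. It is cocompact by Proposition \ref{prop:normal}(ii) and hence contains $L$.
\end{enumerate}

\begin{proposition}\label{prop:factors}
The minimal non-trivial closed normal subgroups of $G$ form a single, finite, non-empty $H$-conjugacy class. They commute with each other and are topologically simple.
\end{proposition}

\begin{proof}
Since $L$ is non-discrete, $G$ is non-trivial. By (a) and Lemma \ref{lem:filter} applied to $L$, a chain of non-trivial closed normal subgroups of $G$ has non-trivial intersection. So Zorn's lemma yields a minimal one, $M$. Let $\mathcal M$ be its $H$-conjugacy class. By (c), the members of $\mathcal M$ generate a dense subgroup of $G$.

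Let $N\unlhd G$ be closed and non-trivial. By (b), there is $M'\in\mathcal M$ such that $[N,M']\le N\cap M'$ is non-trivial, and then $M'\le N$ by minimality. Hence $\mathcal M$ contains every minimal non-trivial closed normal subgroup. The case $N=M$ forces $M'=M$ and shows that $M$ is non-abelian.

Distinct members of $\mathcal M$ intersect trivially and therefore commute. Thus a closed normal subgroup of $M$ is normalized by all members of $\mathcal M$, hence by $G$. So $M$ is topologically simple.

Finally, pick $a,b\in M$ with $[a,b]\neq1$. For all $h$ in an identity neighbourhood of $H$ we have $[hah^{-1},b]\neq1$, and consequently $hMh^{-1}=M$. The stabilizer of $M$ in $H$ is therefore open. As it contains the cocompact group $L$, it has finite index.
\end{proof}

\subsection{The Case of Trees}\label{sec:trees}
To pass from a dense product to a direct one, we need a way to generate closed subgroups without taking closures.

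\begin{lemma}\label{lem:closed}
Suppose $\Gamma$ is a tree, and let $x\in V$ have $d$ neighbours. For each $v\in S(x,1)$, let $K_v\le H_v$ be compact, and assume $hK_vh^{-1}=K_{hv}$ for all $h\in H_x$. Put
\[
R:=\langle K_v\mid v\in S(x,1)\rangle
\qquad\text{and}\qquad
C:=\bigcup\nolimits_{v\in S(x,1)}(K_v\cap H_x).
\]
Then $R_x=\{c_1\cdots c_d\mid c_i\in C\}$. In particular, $R_x$ is compact and $R$ is closed.
\end{lemma}

\begin{proof}
Call the elements of $\bigcup_vK_v$ \emph{letters}, so that $C$ is the set of letters fixing $x$. Conjugation by $c\in C$ preserves both the set of letters and $C$. The identities
\[
ck=(ckc^{-1})c\qquad\text{and}\qquad kc=c(c^{-1}kc)
\]
thus allow us to move a letter $c\in C$ to any position in a word, conjugating the letters it passes, without changing the value or the length of the word.

Write $g\in R_x$ as a word of minimal length $n$, and move the letters from $C$ to the right:
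\[
g=k_1\cdots k_m\,c_1\cdots c_{n-m},\qquad k_i\in K_{v_i},\quad k_ix\neq x,\quad c_j\in C.
\]
By minimality, $v_i\neq v_{i+1}$. Set $g_i:=k_1\cdots k_i$ and $g_0:=1$. The vertex $g_{i-1}v_i=g_iv_i$ is adjacent to both $g_{i-1}x$ and $g_ix$, so
\[
g_0x,\ g_0v_1,\ g_1x,\ g_1v_2,\ g_2x,\ \ldots,\ g_{m-1}v_m,\ g_mx
\]
is a path of length $2m$. It does not backtrack because $g_{i-1}x\neq g_ix$ and $g_iv_i\neq g_iv_{i+1}$. However, it ends in $g_mx=gx=x$. As $\Gamma$ is a tree, $m=0$.

So all letters of the word lie in $C$. If two of them belonged to the same $K_v$, we could move one next to the other and merge them, contradicting minimality. Hence $n\le d$. Since $1\in C\subseteq R_x$ and $C$ is compact, the assertions follow.
\end{proof}

\begin{proposition}\label{prop:product}
Suppose $\Gamma$ is a tree, and let $M_1/Z,\ldots,M_r/Z$ be the minimal non-trivial closed normal subgroups of $G$. Then multiplication defines an isomorphism of topological groups $\mu:M_1/Z\times\cdots\times M_r/Z\to G$.
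\end{proposition}

\begin{proof}
We may assume that $H$ preserves both classes of the bipartition of $\Gamma$. Indeed, the subgroup $H'$ which does so has index at most $2$ and contains all vertex stabilizers, so it satisfies the standing assumptions. By Proposition \ref{prop:normal}(iii), both $H^{(\infty)}$ and $H'^{(\infty)}$ are closed, cocompact and normal in both $H$ and $H'$, so they coincide.

The map $\mu$ is a continuous homomorphism by Proposition \ref{prop:factors}. Each component of an element of its kernel lies in the product of the other factors. It is therefore centralized by all factors, hence by $G$, and is trivial by (b). So $\mu$ is injective.

For surjectivity, define
\[
K_v:=(M_1)_v\cdots(M_r)_v\qquad(v\in V).
\]
This is a compact group, being a product of compact normal subgroups of $L_v$. Since $H$ permutes the $M_i$, we have $hK_vh^{-1}=K_{hv}$ for all $h\in H$. By (a) and Lemma \ref{lem:connected}(i), there is $y\in V$ such that the group induced by $K_y\unlhd H_y$ on $E(y)$ is not semiregular, and hence is transitive. Let $x$ be a neighbour of $y$. As $S(x,1)=H_xy$, the group $K_v$ is transitive on $E(v)$ for all $v\in S(x,1)$.

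Consider $R:=\langle K_v\mid v\in S(x,1)\rangle$. It is closed by Lemma \ref{lem:closed}, and $V=R\cdot B(x,1)$ by Lemma \ref{lem:connected}(ii). So $R$ is cocompact in $H$, and every vertex at odd distance from $x$ lies in $R\cdot S(x,1)$. Hence $R=\langle K_v\mid d(x,v)\text{ odd}\rangle$, which is normal in $H$. The definition of $L=H^{(\infty)}$ now gives
\[
L\le R\le M_1\cdots M_r\le L.
\]

Thus $\mu$ is bijective. The image of each $K_v$ in $G$ has compact preimage under $\mu$. By Lemma \ref{lem:closed}, the image of $L_x=R_x$, which is open in $G$, therefore lies in $\mu(D)$ for some compact set $D$. As $\mu$ maps $D$ homeomorphically onto $\mu(D)$, the homomorphism $\mu^{-1}$ is continuous.
\end{proof}

Collecting the above, we arrive at the structure theorem.

\begin{theorem}\label{thm:structure}
Let $H$ be a closed, non-discrete, locally semiprimitive group of automorphisms of a connected, locally finite graph $\Gamma$.
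\begin{enumerate}[(i)]
\item $H^{(\infty)}$ is the smallest closed cocompact normal subgroup of $H$.
\item $\QZ(H)$ is the largest discrete normal subgroup of $H$. It is not cocompact.
\item $\QZ(H^{(\infty)})=\QZ(H)\cap H^{(\infty)}$. The minimal non-trivial closed normal subgroups of $H^{(\infty)}/\QZ(H^{(\infty)})$ form a single, finite, non-empty $H$-conjugacy class and are topologically simple.
\item If $\Gamma$ is a tree then $H^{(\infty)}/\QZ(H^{(\infty)})$ is their direct product.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:normal} and Section \ref{sec:bm} give (i), (ii) and the equality in (iii). The remaining assertions are Propositions \ref{prop:factors} and \ref{prop:product}.
\end{proof}

\section{Applications}\label{sec:applications}

We now reprove \cite[Theorems 4.1, 4.2 and 4.4]{Tor23}, which describe how the quasi-center depends on the local action.

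\subsection{Quasi-Central Automorphisms of Trees}
Let $d\ge3$. An automorphism of $T_d$ is \emph{elliptic} if it fixes a vertex, an \emph{inversion} if it reverses an edge, and \emph{hyperbolic of length $k\ge 1$} if it translates a line by $k$. A group $H\le\Aut(T_d)$ is \emph{locally $k$-transitive} if $H_x$ is transitive on $S(x,k)$ for every vertex $x$.

\begin{theorem}\label{thm:qz}
Let $Q$ be the quasi-center of a non-discrete group $H\le\Aut(T_d)$.
\begin{enumerate}[(i)]
\item If $H$ is locally transitive then no element of $Q$ is an inversion.
\item If $H$ is locally semiprimitive then $Q$ acts freely on edges.
\item If $H$ is locally quasiprimitive then $Q$ acts freely on vertices.
\item If $H$ is locally $k$-transitive then no element of $Q$ is hyperbolic of length $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case, a failure makes $Q\unlhd H$ cofinite, contrary to Lemma \ref{lem:centralizer}.

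In (i), the group $H$ is transitive on geometric edges. So if $Q$ inverts one edge, it inverts all of them and is vertex-transitive. For (ii), use Lemma \ref{lem:dichotomy}. In (iii), a non-trivial stabilizer $Q_y$ acts non-trivially on $E(y)$ by (ii), hence transitively, and Lemma \ref{lem:dichotomy} applies again.

For (iv), suppose $Qx$ meets $S(x,k)$ for some vertex $x$. As $Qx$ is $H_x$-invariant, it contains $S(x,k)$, and hence $S(x',k)$ for all $x'\in Qx$. A shortest path from $Qx$ to any given vertex therefore has length less than $k$.
\end{proof}

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Each of the following occurs for some closed, non-discrete, compactly generated group $H\le\Aut(T_d)$.
\begin{enumerate}[(i)]
\item $d=5$, the group $H$ is locally intransitive, and $\QZ(H)$ contains both an inversion and a hyperbolic element of length $1$.
\item $d=4$, the group $H$ is locally transitive, and $\QZ(H)$ is open. In particular, $\QZ(H)$ is non-discrete and does not act freely on edges.
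\item $d=24$, the group $H$ is locally semiprimitive, and $\QZ(H)$ contains a non-trivial elliptic element.
\item $d=12$, the group $H$ is locally quasiprimitive, and $\QZ(H)$ contains a hyperbolic element of length $2$.
\end{enumerate}
\end{theorem}

We use lifts to universal covers, a standard source of quasi-centers which already appears in \cite{BM00}. Let $\Gamma$ be $d$-regular with universal covering $p:T_d\to\Gamma$. A \emph{lift} of $g\in\Aut(\Gamma)$ is an element $h\in\Aut(T_d)$ with $ph=gp$. Whenever $gp(x)=p(x')$ for vertices $x,x'$ of $T_d$, exactly one lift of $g$ maps $x$ to $x'$.

\begin{lemma}\label{lem:lift}
Let $G\le\Aut(\Gamma)$ be closed, non-discrete and cofinite. The group $H$ of all lifts of elements of $G$ is closed, non-discrete and compactly generated. Its stabilizers and local actions are isomorphic to those of $G$. All lifts of elements of a finite normal subgroup of $G$ lie in $\QZ(H)$.
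\end{lemma}

\begin{proof}
Lifting defines a continuous isomorphism $G_{p(x)}\to H_x$ which respects the bijection between $E(p(x))$ and $E(x)$. So $H_x$ is compact and infinite. Also, $H$ is cofinite, and by Lemma \ref{lem:centralizer} it is a finite union of double cosets $AhH_x$ for a finitely generated group $A$. Finally, the lifts of the elements of a finite normal subgroup form a normal subgroup of $H$ with finite vertex stabilizers, which is discrete.
\end{proof}

\subsubsection{Theorem \ref{thm:sharp}(i)}
Let $G=\Aut(T_3)\times S_3$ act on the Cartesian product of $T_3$ and a triangle. Its local action has orbits of sizes $3$ and $2$, and $S_3\unlhd G$ is finite. A transposition in $S_3$ inverts an edge, hence so does one of its lifts. A $3$-cycle rotates a triangle, so one of its lifts translates a line covering that triangle by $1$. Now apply Lemma \ref{lem:lift}. \qed

\subsubsection{Theorem \ref{thm:sharp}(ii)}
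Let $\Gamma$ have vertex set $\mathbb Z\times\mathbb Z/2\mathbb Z$, with $(m,i)$ adjacent to $(n,j)$ when $|m-n|=1$. Let $G=(\mathbb Z/2\mathbb Z)^{\mathbb Z}\rtimes D_\infty$, where $f\in(\mathbb Z/2\mathbb Z)^{\mathbb Z}$ acts by $(n,i)\mapsto(n,i+f(n))$ and the infinite dihedral group acts on the first coordinate. Then $G$ is closed and locally transitive, with infinite abelian edge stabilizers. In the group $H$ of Lemma \ref{lem:lift}, edge stabilizers are thus open and abelian, so they lie in $\QZ(H)$. \qed

\subsubsection{Theorem \ref{thm:sharp}(iii) and (iv)}
Let $\Lambda=\SL(2,\mathbb Q_5)$, $K=\SL(2,\mathbb Z_5)$ and $K'=tKt^{-1}$, where
\[
t=\begin{pmatrix}0&1\\5&0\end{pmatrix},\qquad\text{so that}\qquad
t\begin{pmatrix}a&b\\c&d\end{pmatrix}t^{-1}=\begin{pmatrix}d&c/5\\5b&a\end{pmatrix}.
\]
The compact open subgroups $K$ and $K'$ generate $\Lambda$ by \cite[II.1.4]{Ser03}. Let $W_1$ and $W_2$ be the stabilizers of the vector $e_1$ and of the set $\{\pm e_1\}$ for the action of $K$ on $\mathbb F_5^2$. Modulo $5$, they are given by $c\equiv0$ together with $a\equiv d\equiv1$ and $a\equiv d\equiv\pm1$ respectively. So $t$ normalizes both, and they lie in $K\cap K'$.

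Let $\Gamma_j$ $(j=1,2)$ have vertex set $\Lambda/K\sqcup\Lambda/K'$ and set of geometric edges $\Lambda/W_j$, where $gW_j$ joins $gK$ and $gK'$. These graphs are connected and regular of degree $24$ and $12$ respectively. The group $\Lambda$ acts on $\Gamma_j$ with two vertex orbits and compact open stabilizers. The kernel is a proper normal subgroup of $\Lambda$ and so lies in $\{\pm1\}$. Hence the image $G_j\le\Aut(\Gamma_j)$ is closed, cofinite and non-discrete, and Lemma \ref{lem:lift} applies. Conjugation by $t$ identifies the local actions at the vertices $K$ and $K'$.

The local action of $G_1$ is that of $\SL(2,5)$ on $\mathbb F_5^2\setminus\{0\}$. It is semiprimitive because the only proper non-trivial normal subgroup, $\{\pm1\}$, is semiregular. The central involution $-1\in\Lambda$ fixes all vertices of $\Gamma_1$ and no edge. Any lift of it that fixes a vertex is non-trivial, elliptic and quasi-central. This proves (iii).

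The local action of $G_2$ is a transitive action of the simple group $\PSL(2,5)$, hence quasiprimitive. As $s=\mathrm{diag}(2,1/2)$ lies in $K\cap K'$ but not in $W_2$, the edges $W_2$ and $sW_2$ form a circuit of length $2$. Some lift of the identity translates a line covering this circuit by $2$, and this lift is quasi-central. This proves (iv). \qed

\begin{thebibliography}{Rob96}

\bibitem[BM00]{BM00}
M.~Burger and S.~Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{92} (2000), 113--150.

\bibitem[CB19]{CB19}
P.-E.~Caprace and A.~Le~Boudec, \emph{Bounding the covolume of lattices in products}, Compos. Math. \textbf{155} (2019), 2296--2333.

\bibitem[CM11]{CM11}
P.-E.~Caprace and N.~Monod, \emph{Decomposing locally compact groups into simple pieces}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 97--128.

\bibitem[Rob96]{Rob96}
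D.~J.~S.~Robinson, \emph{A course in the theory of groups}, second ed., Springer, 1996.

\bibitem[Ser03]{Ser03}
J.-P.~Serre, \emph{Trees}, Springer Monographs in Mathematics, Springer, 2003.

\bibitem[Tor23]{Tor23}
S.~Tornier, \emph{Groups acting on trees with prescribed local action}, J. Aust. Math. Soc. \textbf{115} (2023), 240--288, arXiv:2002.09876.

\end{thebibliography}

\end{document}
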